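\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\ind}{index}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Ksp}{K_0^{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

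\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Auslander--Reiten relations beyond local boundedness]{Auslander--Reiten relations for Grothendieck groups beyond local boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a Hom-finite triangulated category with split idempotents and an $n$-cluster tilting subcategory $\cT$, where $n\geq2$. Fedele proved that the Auslander--Reiten $(n+2)$-angles in $\cT$ generate the relations of $K_0(\cC)$ if $\cC$ has a Serre functor and $\Ind\cT$ is locally bounded. We give a necessary and sufficient condition for this conclusion, assuming neither hypothesis. When the field is algebraically closed and there is a Serre functor, the condition is that each function $M\mapsto\dim\cC(M,C)$ on $\Ind\cT$ agrees outside a finite set with a homomorphism $K_0(\cC)\to\ZZ$. Given a Serre functor, we also write every relation as an explicit, possibly infinite, sum of Auslander--Reiten relations.

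Our condition is strictly weaker than local boundedness for every $n\geq 2$. Moreover, for every even $n$ we construct an $(n+2)$-angulated category which is not locally finite, although its Auslander--Reiten $(n+2)$-angles generate the relations of its Grothendieck group. This answers a question of Zhou in the negative.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an arbitrary field and $\cC$ is an essentially small triangulated $k$-category whose $\Hom$-spaces are finite dimensional and whose idempotents split. Its suspension is written $\Sigma$. We fix an integer $n\geq2$ and an $n$-cluster tilting subcategory $\cT\subseteq\cC$.

The split Grothendieck group $\Ksp(\cT)$ is free on the set $\Ind\cT$ of isomorphism classes of indecomposables, and there is a natural surjection $\pi:\Ksp(\cT)\to K_0(\cC)$. Each $(n+2)$-angle $\delta:T_{n+1}\to\dots\to T_0$ in $\cT$ gives a relation
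\[
r(\delta)=\sum_{i=0}^{n+1}(-1)^i[T_i]\in\Ker\pi.
\]
We say that \emph{the Auslander--Reiten angles generate the relations} if $\Ker\pi$ is generated by the $r(\delta)$ for which $\delta$ is an Auslander--Reiten $(n+2)$-angle. The purpose of this paper is to decide exactly when this happens.

{\bf Previous results.}
By Butler \cite{B} and Auslander \cite{A}, almost split sequences generate the relations for the Grothendieck group of an Artin algebra if and only if the algebra is representation-finite. Xiao and Zhu \cite{XZ} proved the ``if'' direction for triangulated categories, and Palu \cite{P2} gave a presentation of $K_0$ for algebraic $2$-Calabi--Yau categories with a cluster tilting subcategory. Our starting point is Fedele's higher version \cite[Theorem A]{F}: \emph{if $\cC$ has a Serre functor and $\Ind\cT$ is locally bounded, then the Auslander--Reiten angles generate the relations.}

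Ogawa and Shah \cite{OS} removed both hypotheses at the price of allowing a relation for every finitely presented $\cT$-module. They obtain a right exact sequence $K_0(\mmod\cT)\to\Ksp(\cT)\to K_0(\cC)\to0$; see also \cite{CLZZ,W}. This does not say when the Auslander--Reiten relations suffice.

In the converse direction, Zhou \cite{Z} proved that for odd $n$ an $(n+2)$-angulated category whose Auslander--Reiten angles generate the relations is locally finite, and asked if the same holds for even $n$. He, Liu and Zhou \cite{HLZ} recently proved this under a non-cancellation hypothesis and left the general question open. For extriangulated categories, the corresponding problem with $n=1$ is studied in \cite{ZZ}.

{\bf The relations in general.}
We identify functions $\Ind\cT\to\ZZ$ with homomorphisms $\Ksp(\cT)\to\ZZ$, and call such a function \emph{additive} if it factors through $\pi$. The additive functions form a group $\Add(\cT)\cong\Hom(K_0(\cC),\ZZ)$. Let $\Dim(\cT)$ be the group generated by the functions
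\[
h_C:M\longmapsto\dim_k\cC(M,C),\qquad C\in\cC.
\]
For $M\in\Ind\cT$, put $d_M=\dim_k\big(\End(M)/\rad\End(M)\big)$. Then $d_M$ divides $f(M)$ for all $f\in\Dim(\cT)$. If an Auslander--Reiten $(n+2)$-angle ends at $M$, we denote its relation by $\rho_M$.

{\bf Theorem A.} {\em
\begin{enumerate}
\item There is an exact sequence
\[
0\to\Dim(\cT)\cap\Add(\cT)\to\Dim(\cT)\xrightarrow{\ \vartheta\ }\Ksp(\cT)\xrightarrow{\ \pi\ }K_0(\cC)\to0.
\]
\item If $\cC$ has a Serre functor, then $\vartheta(f)=\sum_{M}\frac{f(M)}{d_M}\rho_M$. Hence
\[
K_0(\cC)\cong\Ksp(\cT)\Big/\Big\langle\sum_{M\in\Ind\cT}\frac{\dim_k\cC(M,C)}{d_M}\,\rho_M\ \Big|\ C\in\cC\Big\rangle .
\]
\end{enumerate}}

The sums in (2) may be infinite. It is part of the statement that each indecomposable occurs in only finitely many $\rho_M$, and that only finitely many coefficients of the total are non-zero. When $\Ind\cT$ is locally bounded, the sums are finite and we recover Fedele's theorem. Even in that case, part (1) also determines all linear dependences among the $\rho_M$.

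Let $s_M$ be the function with value $d_M$ at $M$ and $0$ elsewhere. We call a function \emph{almost additive} if it differs from an additive function by a finite $\ZZ$-linear combination of functions $s_M$, where each $M$ is the end of an Auslander--Reiten $(n+2)$-angle. If $k$ is algebraically closed and $\cC$ has a Serre functor, this just means that it agrees with an additive function outside a finite set.

{\bf Theorem B.} {\em The Auslander--Reiten angles generate the relations if and only if $h_C$ is almost additive for every $C\in\cC$.}

No Serre functor is assumed in Theorem B or in the next result.

{\bf Corollary C.} {\em If $\Ind\cT$ is locally bounded, then the Auslander--Reiten angles generate the relations. The converse holds under any one of the following assumptions.
\begin{itemize}
\item[(a)] $\Hom(K_0(\cC),\ZZ)=0$.
\item[(b)] $\Sigma^p\cT=\cT$ for some odd integer $p$.
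\item[(c)] For all $X,Y\in\cC$ there is an integer $m\geq1$ with $\cC(X,\Sigma^{-m}Y)=0$.
\end{itemize}}

For example, (b) holds if $\cC$ is $c$-Calabi--Yau with $c-n$ odd, and (c) holds for bounded derived categories of finite dimensional algebras.

In general, the criterion of Theorem B is neither automatic nor equivalent to local boundedness.

{\bf Theorem D.} {\em For every $n\geq2$ there are $n$-Calabi--Yau categories $\cC$ and $\cC'$ with $n$-cluster tilting subcategories $\cT$ and $\cT'$, neither of them locally bounded, such that the Auslander--Reiten angles generate the relations for $\cT$ but not for $\cT'$.}

{\bf Higher angulated version.}
Our method also applies to $(n+2)$-angulated categories which are not given as subcategories of triangulated ones. Here additive functions are those which factor through the Grothendieck group of the $(n+2)$-angulated category, and ``locally finite'' is the customary name for ``locally bounded''.

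{\bf Theorem E.} {\em
\begin{enumerate}
\item Let $n\geq1$ and let $\cS$ be an essentially small, $\Hom$-finite $(n+2)$-angulated $k$-category with split idempotents. Its Auslander--Reiten angles generate the relations of $K_0(\cS)$ if and only if the function $M\mapsto\operatorname{rank}\cS(M,u)$ is almost additive for every morphism $u$ in $\cS$.
\item For every even $n\geq2$ there is such a category $\cS$ which has a Serre functor and is not locally finite, but whose Auslander--Reiten angles generate the relations. It is an $n$-cluster tilting subcategory of an algebraic triangulated category with $\Sigma^n=\mathrm{id}$.
\end{enumerate}}

Thus Zhou's question has a negative answer for every even $n$, over every field.

The main tool is a reciprocity formula between the contravariant defect of one angle and the covariant defect of another. It is in the spirit of Auslander's defect formula and of \cite[Lemma 3.6]{IY}, but needs no Serre functor. One consequence is that the error term in the additivity of the index \cite{J} depends only on a dimension vector. For $2$-Calabi--Yau categories with a cluster tilting object, this goes back to Palu \cite{P1}.

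Section \ref{sec:setup} collects the facts we need about angles and their defects, and Section \ref{sec:rec} establishes the reciprocity formula. Theorem A is proved in Section \ref{sec:A}, Theorem B and Corollary C in Section \ref{sec:B}, and Theorem E(1) in Section \ref{sec:ang}. The examples for Theorems D and E(2) occupy Sections \ref{sec:thread} and \ref{sec:even}.

\section{Setup and definitions}\label{sec:setup}

Subcategories are full and closed under isomorphisms, functors are $k$-linear, and $D=\Hom_k(-,k)$. We write $\mathcal X*\mathcal Y$ for the class of objects $C$ admitting a triangle $X\to C\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

\begin{defn}
A functorially finite subcategory $\cT\subseteq\cC$ is \emph{$n$-cluster tilting} if
\begin{align*}
\cT&=\{C\mid\cC(\cT,\Sigma^iC)=0\text{ for }0<i<n\}\\
&=\{C\mid\cC(C,\Sigma^i\cT)=0\text{ for }0<i<n\}.
\end{align*}
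We call $\Ind\cT$ \emph{locally bounded} if, for each $M\in\Ind\cT$, the functors $\cC(-,M)$ and $\cC(M,-)$ vanish on all but finitely many objects of $\Ind\cT$.
\end{defn}

\begin{remark}\label{rmk:ct}
By \cite[Theorem 3.1]{IY}, we have
\begin{equation}\label{eq:star}
\cC=\cT*\Sigma\cT*\dots*\Sigma^{n-1}\cT.
\end{equation}
Hence each $C=C_0\in\cC$ admits triangles
\begin{equation}\label{eq:res}
C_{i+1}\to V_i\to C_i\to\Sigma C_{i+1}\qquad(0\leq i\leq n-2)
\end{equation}
with $V_i\in\cT$ and $V_{n-1}:=C_{n-1}\in\cT$. Since $\Sigma C_{i+1}\in\Sigma\cT*\dots*\Sigma^{n-1}\cT$, each $V_i\to C_i$ is a $\cT$-precover.

Conversely, let $\cU$ be closed under sums and summands, satisfy the analogue of \eqref{eq:star}, and have $\cC(\cU,\Sigma^i\cU)=0$ for $0<i<n$. Each $C$ lies in a triangle $U\to C\to B\to\Sigma U$ with $U\in\cU$ and $B\in\Sigma\cU*\dots*\Sigma^{n-1}\cU$. The first morphism is a $\cU$-precover. If $\cC(C,\Sigma^i\cU)=0$ for $0<i<n$, then the second is zero, so $C\in\cU$. Together with the dual argument, this shows that $\cU$ is $n$-cluster tilting.
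\end{remark}

\begin{defn}
For a sequence $\delta:A_{d+1}\to\dots\to A_0$ in an additive category, put $r(\delta)=\sum_i(-1)^i[A_i]$. Its \emph{contravariant defect} and \emph{covariant defect} are
\begin{align*}
\delta^*&=\Coker\big(\Hom(-,A_1)\to\Hom(-,A_0)\big),\\
\delta_*&=\Coker\big(\Hom(A_d,-)\to\Hom(A_{d+1},-)\big).
\end{align*}
For a functor $G$ with finite dimensional values, $\langle G,-\rangle$ denotes the homomorphism on the split Grothendieck group given by $\langle G,[X]\rangle=\dim_kG(X)$.
\end{defn}

\begin{defn}
An \emph{$(n+2)$-angle in $\cT$}, or just an \emph{angle}, is a sequence $\delta:T_{n+1}\to\dots\to T_0$ in $\cT$ obtained by splicing triangles
\[
\xi_i:\quad X_{i+1}\to T_{i+1}\to X_i\xrightarrow{\ \partial_i\ }\Sigma X_{i+1}\qquad(0\leq i\leq n-1),
\]
where $X_0=T_0$ and $X_n=T_{n+1}$. Its \emph{connecting morphism} is
\[
\partial=\Sigma^{n-1}\partial_{n-1}\circ\dots\circ\partial_0:T_0\to\Sigma^nT_{n+1}.
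\]
\end{defn}

The defects of $\delta$ are functors on $\cT$, while those of the $\xi_i$ are functors on $\cC$. In $\Ksp(\cC)$ we have
\begin{equation}\label{eq:tel}
r(\delta)=\sum_{i=0}^{n-1}(-1)^ir(\xi_i).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\delta$ be an angle as above.
\begin{itemize}
\item[(a)] We have $\xi_0^*|_\cT=\delta^*$, and $\xi_i^*|_\cT=0$ for $i\geq1$. Dually, $(\xi_{n-1})_*|_\cT=\delta_*$, and $(\xi_i)_*|_\cT=0$ for $i\leq n-2$.
\item[(b)] For $X\in\cT$, the following sequences are exact, the middle maps being induced by $\partial$:
\begin{gather*}
\cC(X,T_1)\to\cC(X,T_0)\to\cC(X,\Sigma^nT_{n+1})\to\cC(X,\Sigma^nT_n),\\
\cC(T_n,X)\to\cC(T_{n+1},X)\to\cC(T_0,\Sigma^nX)\to\cC(T_1,\Sigma^nX).
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functor $\xi_i^*$ embeds into $\cC(-,\Sigma X_{i+1})$, and $\Sigma X_{i+1}$ lies in $\Sigma\cT*\dots*\Sigma^{n-i}\cT$. So $\xi_i^*$ vanishes on $\cT$ when $i\geq1$. The equality $\xi_0^*|_\cT=\delta^*$ holds by definition, and the rest is dual.

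(b) Since $\cC(X,\Sigma^j\cT)=0$ for $0<j<n$, the map $\cC(X,\Sigma^i\partial_i)$ is injective for $1\leq i\leq n-1$ and surjective for $0\leq i\leq n-2$. Thus $\cC(X,\partial)$ has the same kernel as $\cC(X,\partial_0)$ and the same image as $\cC(X,\Sigma^{n-1}\partial_{n-1})$. This gives the first sequence, and the second is dual.
\end{proof}

\begin{lemma}\label{lem:fp}
Every morphism in $\cT$ is the last morphism of an angle and the first morphism of an angle. Hence every finitely presented functor on $\cT$, of either variance, is a defect. The finitely presented contravariant functors are, up to isomorphism, the functors $\cC(-,C)|_\cT$ with $C\in\cC$.
\end{lemma}

\begin{proof}
Complete $T_1\to T_0$ to a triangle $\xi_0$ and apply \eqref{eq:res} to $X_1$. This and its dual prove the first two claims. The morphisms $V_1\to V_0\to C$ from \eqref{eq:res} give a presentation of $\cC(-,C)|_\cT$. Conversely, $\delta^*\cong\cC(-,\Sigma X_1)|_\cT$ because $\cC(\cT,\Sigma T_1)=0$.
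\end{proof}

\begin{lemma}\label{lem:simple}
For an angle $\delta$, the functor $\delta^*$ is simple if and only if $\delta_*$ is simple.
\end{lemma}

\begin{proof}
By duality, we may assume that $\delta^*$ is simple. Lemma \ref{lem:basic}(b) identifies $\delta^*$ with the subfunctor of $\cC(-,\Sigma^nT_{n+1})|_\cT$ generated by $\partial$. So $\partial\neq0$, and hence $\delta_*\neq0$.

Let $u:T_{n+1}\to N$ represent a non-zero element of $\delta_*(N)$, so that $\Sigma^nu\circ\partial\neq0$. Let $g:T_{n+1}\to T_n$ be the first morphism of $\delta$. Choose an angle $\eps$ with first morphism $\binom gu:T_{n+1}\to T_n\oplus N$, and let $\partial'$ be its connecting morphism. Then $\Sigma^ng\circ\partial'=0$ and $\Sigma^nu\circ\partial'=0$. By the first equation, $\partial'$ factors through $\partial$. If $\partial'\neq0$, then it generates the simple functor $\delta^*$, so $\partial$ factors through $\partial'$. The second equation then gives $\Sigma^nu\circ\partial=0$, a contradiction.

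Thus $\partial'=0$ and $\eps_*=0$. But $\eps_*$ is the quotient of $\delta_*$ by the subfunctor generated by $u$. So every non-zero element generates $\delta_*$.
\end{proof}

\begin{defn}\label{def:AR}
An angle $\delta$ is an \emph{Auslander--Reiten angle} if its defects are simple. It \emph{ends at} $M\in\Ind\cT$ if $\delta^*\cong S_M:=\cT(-,M)/\rad(-,M)$.
\end{defn}

\begin{remark}\label{rmk:IY}
By Lemma \ref{lem:fp}, an Auslander--Reiten angle ending at $M$ exists if and only if $S_M$ is finitely presented. Note that $\langle S_M,-\rangle=s_M$.

Suppose that $\cC$ has a Serre functor $\mathbb S$, and put $\Sn=\mathbb S\Sigma^{-n}$. By \cite[Proposition 3.4 and Theorem 3.10]{IY}, $\Sn$ permutes $\Ind\cT$, and for each $M\in\Ind\cT$ there is an angle
\[
\Sn M\to T_n\to\dots\to T_1\to M
\]
whose first morphism is left almost split and whose last morphism is right almost split in $\cT$. These are the angles used in \cite{F}. Definition \ref{def:AR} differs only in not requiring minimality. This does not affect the relations, since Proposition \ref{prop:rad} below shows that $r(\delta)$ depends only on $\delta^*$. In particular, $\rho_M$ is well defined.
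\end{remark}

\section{A reciprocity formula for defects}\label{sec:rec}

We start with $(d+2)$-angulated categories in the sense of \cite{GKO}. The case $d=1$ of the next lemma applies to triangles in $\cC$.

\begin{lemma}\label{lem:rec}
Let $d\geq1$, and let
\begin{gather*}
\delta:A_{d+1}\to\dots\to A_0\xrightarrow{\ \alpha\ }\Sigma^dA_{d+1},\\
\eps:B_{d+1}\to\dots\to B_0\xrightarrow{\ \beta\ }\Sigma^dB_{d+1}
\end{gather*}
be $(d+2)$-angles in a $\Hom$-finite $(d+2)$-angulated category $\cS$. Then
\[
\langle\eps^*,r(\delta)\rangle=(-1)^{d+1}\langle\delta_*,r(\eps)\rangle.
\]
\end{lemma}

\begin{proof}
Consider the complexes
\[
P:\ \eps^*(A_0)\to\dots\to\eps^*(A_{d+1}),\qquad Q:\ \delta_*(B_{d+1})\to\dots\to\delta_*(B_0),
\]
both placed in degrees $0,\dots,d+1$. The two sides of the formula are their Euler characteristics, so it suffices to show that $H^p(P)\cong H^p(Q)$ for all $p$. We use that representable functors send $(d+2)$-angles to long exact sequences \cite[Section 2]{GKO}.

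Let $K$ be the total complex with $K^p=\bigoplus_{i-j=p}\cS(A_i,B_j)$, where $0\leq i,j\leq d+1$. The projections $\cS(A_i,B_0)\to\eps^*(A_i)$ define a surjection $K\to P$. Its kernel has a finite filtration with factors
\[
\cS(A_i,B_{d+1})\to\dots\to\cS(A_i,B_1)\to\Ker\big(\cS(A_i,B_0)\to\eps^*(A_i)\big).
\]
Each factor is exact except at its first term, which lies in degree $i-d-1\leq0$. Hence $H^p(K)\cong H^p(P)$ for $p\geq1$. In the same way, the projections $\cS(A_{d+1},B_j)\to\delta_*(B_j)$ define a surjection $K\to Q$. Its kernel is filtered by complexes which are exact except at $\cS(A_0,B_j)$, in degree $-j\leq0$. Hence $H^p(K)\cong H^p(Q)$ for $p\geq1$.

It remains to treat $p=0$. Inside $\cS(A_0,\Sigma^dB_{d+1})$, let $E_\alpha$ and $E_\beta$ be the subspaces of morphisms which factor through $\alpha$ and through $\beta$, respectively. Composition with $\beta$ identifies $\eps^*(A_0)$ with $E_\beta$. Then $H^0(P)$ consists of the elements of $E_\beta$ annihilated by $A_1\to A_0$, so it is $E_\alpha\cap E_\beta$. Dually, $v\mapsto\Sigma^dv\circ\alpha$ identifies $\delta_*(B_{d+1})$ with $E_\alpha$. Then $H^0(Q)$ consists of the elements of $E_\alpha$ annihilated by $\Sigma^dB_{d+1}\to\Sigma^dB_d$, so it is also $E_\alpha\cap E_\beta$.
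\end{proof}

For an angle $\eps$ in $\cT$, spliced from triangles $\eta_0,\dots,\eta_{n-1}$, define
\[
\varphi_\eps=\sum_{j=0}^{n-1}(-1)^j\langle(\eta_j)_*,-\rangle:\Ksp(\cC)\to\ZZ.
\]

\begin{proposition}\label{prop:rec}
Let $\eps$ be an angle in $\cT$.
\begin{itemize}
\item[(a)] The restriction of $\varphi_\eps$ to $\Ksp(\cT)$ is $(-1)^{n+1}\langle\eps_*,-\rangle$.
\item[(b)] For every triangle $\xi$ in $\cC$, we have $\varphi_\eps(r(\xi))=\langle\xi^*,r(\eps)\rangle$.
\item[(c)] For every angle $\delta$ in $\cT$, we have
\[
\langle\delta^*,r(\eps)\rangle=(-1)^{n+1}\langle\eps_*,r(\delta)\rangle .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{lem:basic}(a). Lemma \ref{lem:rec} with $d=1$ and \eqref{eq:tel} give
\[
\varphi_\eps(r(\xi))=\sum_j(-1)^j\langle\xi^*,r(\eta_j)\rangle=\langle\xi^*,r(\eps)\rangle,
\]
which is (b). Finally, let $\delta$ be spliced from the triangles $\xi_i$. By \eqref{eq:tel}, (b) and Lemma \ref{lem:basic}(a),
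\[
\varphi_\eps(r(\delta))=\sum_i(-1)^i\langle\xi_i^*,r(\eps)\rangle=\langle\delta^*,r(\eps)\rangle.
\]
Combining this with (a) gives (c).
\end{proof}

The next lemma uses Auslander's device for recovering multiplicities from dimensions of $\Hom$-spaces.

\begin{lemma}\label{lem:sep}
If $x\in\Ksp(\cT)$ satisfies $\langle\eps_*,x\rangle=0$ for all angles $\eps$, then $x=0$.
\end{lemma}

\begin{proof}
Write $x=\sum_{M\in J}x_M[M]$ with $J\subseteq\Ind\cT$ finite, and fix $N\in J$. Let $g:N\to E$ be a morphism whose components form bases of the spaces $\rad(N,M)$ for $M\in J$. Choose an angle $\eps$ with first morphism $g$. Then $\eps_*(M)=\cT(N,M)/\rad(N,M)$ for all $M\in J$. Hence $0=\langle\eps_*,x\rangle=d_Nx_N$.
\end{proof}

\section{The relations of $K_0(\cC)$}\label{sec:A}

The following proposition is known, see \cite{OS,CLZZ,W} and compare \cite[Section 3]{F}. It rests on J{\o}rgensen's additivity formula for the index \cite{J}. We include a proof because reciprocity yields that formula in a few lines.

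\begin{proposition}\label{prop:ker}
The map $\pi$ is surjective, and its kernel is the subgroup $R$ generated by the $r(\delta)$ for all angles $\delta$ in $\cT$.
\end{proposition}

\begin{proof}
By \eqref{eq:tel}, $R\subseteq\Ker\pi$. For $C\in\cC$, choose triangles \eqref{eq:res} and put $\ind(C)=\sum_{i=0}^{n-1}(-1)^i[V_i]$. Then $\pi(\ind(C))=[C]$, so $\pi$ is surjective.

The contravariant defects of the triangles \eqref{eq:res} vanish on $\cT$. So Proposition \ref{prop:rec}(b) gives $\varphi_\eps(\ind(C))=\varphi_\eps([C])$ for every angle $\eps$. By Proposition \ref{prop:rec}(a) and Lemma \ref{lem:sep}, the $\varphi_\eps$ separate the elements of $\Ksp(\cT)$. Therefore $\ind(C)$ is independent of the choices, and $\ind(T)=[T]$ for $T\in\cT$.

Let $\xi:A\to B\to C\to\Sigma A$ be a triangle. The functor $\xi^*|_\cT$ is the cokernel of a morphism between finitely presented functors, so it is isomorphic to $\delta^*$ for some angle $\delta$. For every $\eps$,
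\[
\varphi_\eps\big(\ind(A)-\ind(B)+\ind(C)\big)=\langle\xi^*,r(\eps)\rangle=\langle\delta^*,r(\eps)\rangle=\varphi_\eps(r(\delta)).
\]
Hence $\ind(A)-\ind(B)+\ind(C)=r(\delta)\in R$. The index therefore induces a left inverse of the map $\Ksp(\cT)/R\to K_0(\cC)$.
\end{proof}

\begin{proposition}\label{prop:rad}
Let $\delta_1,\dots,\delta_t$ be angles and $a_1,\dots,a_t\in\ZZ$. Put
\[
x=\sum_ia_ir(\delta_i),\qquad f=\sum_ia_i\langle\delta_i^*,-\rangle.
\]
Then $x=0$ if and only if $f$ is additive.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:rec}(c), every angle $\eps$ satisfies
\begin{equation}\label{eq:adj}
f(r(\eps))=(-1)^{n+1}\langle\eps_*,x\rangle.
\end{equation}
By Proposition \ref{prop:ker}, the left side vanishes for all $\eps$ if and only if $f$ is additive. By Lemma \ref{lem:sep}, the right side vanishes for all $\eps$ if and only if $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
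(1) By Lemma \ref{lem:fp}, the group $\Dim(\cT)$ is generated by the functions $\langle\delta^*,-\rangle$. Since the zero function is additive, Proposition \ref{prop:rad} shows that
\[
\vartheta\big(\langle\delta^*,-\rangle\big)=r(\delta)
\]
defines a homomorphism on $\Dim(\cT)$, and that its kernel is $\Dim(\cT)\cap\Add(\cT)$. Its image is $\Ker\pi$ by Proposition \ref{prop:ker}.

(2) Write $c_M(x)$ for the coefficient of $[M]$ in $x$. Let $N\in\Ind\cT$, and let $\eps$ be the angle of Remark \ref{rmk:IY} ending at $N$. Then $\eps_*$ is the simple functor at $\Sn N$, and $d_{\Sn N}=d_N$. So \eqref{eq:adj} becomes
\begin{equation}\label{eq:coef}
f(\rho_N)=(-1)^{n+1}d_N\,c_{\Sn N}(\vartheta(f))\qquad\text{for }f\in\Dim(\cT).
\end{equation}
Taking $f=s_M$, for which $\vartheta(f)=\rho_M$, we obtain
\begin{equation}\label{eq:sym}
d_M\,c_M(\rho_N)=(-1)^{n+1}d_N\,c_{\Sn N}(\rho_M).
\end{equation}
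Thus $[\Sn N]$ occurs in $\rho_M$ only for the finitely many $M$ which occur in $\rho_N$. For arbitrary $f$, equations \eqref{eq:coef} and \eqref{eq:sym} give
\[
c_{\Sn N}(\vartheta(f))=\frac{(-1)^{n+1}}{d_N}\sum_Mf(M)\,c_M(\rho_N)=\sum_M\frac{f(M)}{d_M}\,c_{\Sn N}(\rho_M).
\]
As $\Sn$ permutes $\Ind\cT$, this is the formula for $\vartheta(f)$. The presentation of $K_0(\cC)$ now follows from (1).
\end{proof}

\section{When Auslander--Reiten angles generate the relations}\label{sec:B}

\begin{proof}[Proof of Theorem B]
Let $\Dim_0\subseteq\Dim(\cT)$ be generated by the $s_M$ such that an Auslander--Reiten angle ends at $M$. Then $\vartheta(\Dim_0)$ is the subgroup generated by the Auslander--Reiten relations. By Theorem A(1),
\[
\Ker\pi/\vartheta(\Dim_0)\cong\Dim(\cT)\big/\big(\Dim_0+(\Dim(\cT)\cap\Add(\cT))\big).
\]
The denominator on the right is the group of almost additive functions in $\Dim(\cT)$. So the quotient is zero if and only if every generator $h_C$ is almost additive.
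\end{proof}

\begin{lemma}\label{lem:proper}
Under assumption {\rm(c)} of Corollary C, $\Dim(\cT)\cap\Add(\cT)=0$.
\end{lemma}

\begin{proof}
Let $x$ and $f$ be as in Proposition \ref{prop:rad}, with $f$ additive, so that $x=0$. Fix $X\in\Ind\cT$. Let $Y$ be the direct sum of all objects in the triangles which make up $\delta_1,\dots,\delta_t$. Choose $m\geq1$ with $\cC(X,\Sigma^{-m}Y)=0$, and define $\psi:\Ksp(\cC)\to\ZZ$ by
\[
\psi([Z])=\sum_{j=0}^{m-1}(-1)^j\dim_k\cC(X,\Sigma^{-j}Z).
\]
For each of these triangles $\xi:A\to B\to C\to\Sigma A$, there is an exact sequence
\[
0\to\cC(X,\Sigma^{1-m}A)\to\dots\to\cC(X,A)\to\cC(X,B)\to\cC(X,C)\to\xi^*(X)\to0.
\]
Hence $\psi(r(\xi))=\dim_k\xi^*(X)$. By \eqref{eq:tel} and Lemma \ref{lem:basic}(a), we get $\psi(r(\delta_i))=\dim_k\delta_i^*(X)$. Thus $f(X)=\psi(x)=0$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Suppose that $\Ind\cT$ is locally bounded. Each functor $\rad(-,M)$ has finite total dimension on $\Ind\cT$, so $S_M$ is finitely presented and an Auslander--Reiten angle ends at $M$. Each $h_C$ has finite support by Lemma \ref{lem:fp}. Therefore $h_C=\sum_M(h_C(M)/d_M)s_M$ is almost additive, and Theorem B applies.

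Conversely, suppose that the Auslander--Reiten angles generate the relations, and let $C\in\cC$. By Theorem B, $h_C$ agrees outside a finite set $J$ with a function $\chi\in\Dim(\cT)\cap\Add(\cT)$. In cases (a) and (c) we have $\chi=0$, using Lemma \ref{lem:proper} for the latter. In case (b), every $M\notin J\cup\Sigma^{-p}J$ satisfies
\[
0\leq h_C(M)=\chi(M)=-\chi(\Sigma^pM)=-h_C(\Sigma^pM)\leq0.
\]
In all cases, $\cC(-,C)$ has finite support on $\Ind\cT$. Conditions (a), (b) and (c) are self-dual, and so is generation by Auslander--Reiten angles, by Lemma \ref{lem:simple}. Hence $\cC(C,-)$ has finite support as well.
\end{proof}

\section{The case of an $(n+2)$-angulated category}\label{sec:ang}

\begin{setup}
In this section $n\geq1$, and $\cS$ is as in Theorem E(1). Its Grothendieck group $K_0(\cS)$ is the quotient of $\Ksp(\cS)$ by the elements $r(\delta)$, where $\delta$ runs through the $(n+2)$-angles.
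\end{setup}

By the axioms in \cite{GKO}, every morphism of $\cS$ occurs in any prescribed position of some $(n+2)$-angle, and the sequences in Lemma \ref{lem:basic}(b) are exact. So Lemmas \ref{lem:simple} and \ref{lem:sep} hold in $\cS$, with the same proofs.

\begin{remark}\label{rmk:min}
In \cite{Z,HLZ}, an Auslander--Reiten $(n+2)$-angle has a left almost split first morphism, a right almost split last morphism and radical morphisms in between. Its defects are then simple. Conversely, given an angle with simple defects, we may split off trivial angles until all the morphisms $T_{i+1}\to T_i$ are radical. This changes neither the defects nor the relation, and produces an angle of that form. So the two definitions give the same relations.
\end{remark}

\begin{proof}[Proof of Theorem E(1)]
Proposition \ref{prop:rad} holds in $\cS$. In its proof, Lemma \ref{lem:rec} replaces Proposition \ref{prop:rec}(c), and the definition of $K_0(\cS)$ replaces Proposition \ref{prop:ker}. Let $\Dim(\cS)$ be the group generated by the functions $\langle\delta^*,-\rangle$. The proofs of Theorems A(1) and B now show that the Auslander--Reiten angles generate the relations if and only if all these functions are almost additive.

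If $u$ is the connecting morphism of $\delta$, then $\dim_k\delta^*(M)=\operatorname{rank}\cS(M,u)$. Up to isomorphism, every morphism of $\cS$ arises in this way.
\end{proof}

\begin{remark}
Theorem E(1) contains the known converses. An additive function on $\cS$ satisfies $\chi(\Sigma^nM)=(-1)^n\chi(M)$. For odd $n$, the argument for case (b) of Corollary C gives Zhou's theorem. For even $n$, generation by Auslander--Reiten angles implies that, for fixed $X$ and $m$,
\[
\dim_k\cS(M,\Sigma^{-mn}X)=\dim_k\cS(M,X)
\]
for all but finitely many $M\in\Ind\cS$. The hypothesis of \cite{HLZ} is that, for each indecomposable $X$ and a suitable $m$, this equality fails whenever $\cS(M,X)\neq0$. It therefore forces $\cS(-,X)$ to have finite support.
\end{remark}

\section{Two $n$-cluster categories of thread quivers}\label{sec:thread}

Here we prove Theorem D. The hereditary categories below are instances of the thread quivers of Berg and van Roosmalen \cite{BvR}. The $2$-cluster categories of thread quivers are studied in \cite{SvR}.

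Order the set $\ZZ$ by
\[
0\prec1\prec2\prec\dots\prec-3\prec-2\prec-1,
\]
and let $\cQ'$ be the $k$-linearisation of this ordered set. Obtain $\cQ$ from $\cQ'$ by freely adjoining an object $\omega$ and morphisms $0\to\omega\to-1$. The irreducible morphisms of $\cQ$ form the quiver
\begin{equation}\label{eq:quiver}
\cdots\to-3\to-2\to-1\leftarrow\omega\leftarrow0\to1\to2\to\cdots,
\end{equation}
and those of $\cQ'$ form the quiver obtained by deleting $\omega$. We describe the construction for $\cQ$. It is the same for $\cQ'$.

Let $\cH=\mmod\cQ$ be the category of finitely presented contravariant functors, and put $P_x=\cQ(-,x)$ and $I_x=D\cQ(x,-)$. Every finite full subcategory of $\cQ$ containing $0$, $\omega$ and $-1$ is the path category of an acyclic quiver. Hence $\cH$ is a hereditary, $\Ext$-finite abelian category. For $x\neq0$, the module $I_x$ is a quotient of $P_{-1}$ by a finitely generated submodule, and $I_0$ is an extension of $I_1\oplus I_\omega$ by $P_0$. So all $I_x$ belong to $\cH$. Since $\cQ\cong\cQ^{op}$, the dual statement also holds. Consequently, the derived Nakayama functor $\nu$, which sends $P_x$ to $I_x$, is a Serre functor of $\mathcal D^b(\cH)$.

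We use Keller's theorem \cite[Theorem 1 and Section 9.9]{K}. Let $F$ be a standard autoequivalence of the bounded derived category of an $\Ext$-finite, Krull--Schmidt hereditary abelian category $\cH$. Suppose that each $F$-orbit of indecomposables meets $\cH$ in finitely many objects, and meets $\Sigma^i\cH$ for some $i$ in a fixed finite range. Then $\mathcal D^b(\cH)/F$ is triangulated, and the projection is a triangle functor.

Take $F=\nu^{-1}\Sigma^n$. It sends $I_x$ to $\Sigma^nP_x$, and sends the other indecomposables of $\cH$ into $\Sigma^{n-1}\cH$. So each orbit meets $\cH$ at most once, and it meets
\begin{equation}\label{eq:fund}
\cH\cup\Sigma\cH\cup\dots\cup\Sigma^{n-2}\cH\cup\Sigma^{n-1}\proj\cH.
\end{equation}
Thus $\cC=\mathcal D^b(\cH)/F$ is a $\Hom$-finite, Krull--Schmidt, $n$-Calabi--Yau triangulated category. Let $\cT$ be the image of $\proj\cH$ in $\cC$.

\begin{lemma}\label{lem:thread}
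The subcategory $\cT$ is $n$-cluster tilting and is equivalent to $\proj\cH$. Its Auslander--Reiten relations are
\[
\rho_x=\big(1-(-1)^n\big)[P_x]-\sum_{y\to x}[P_y]+(-1)^n\sum_{x\to y}[P_y],
\]
where the sums run over the arrows of \eqref{eq:quiver}.
\end{lemma}

\begin{proof}
The cohomology of $F^jP_y$ lies in negative degrees if $j>0$, and in degrees at least $n$ if $j<0$. For $0\leq i<n$, we therefore have
\[
\cC(P_x,\Sigma^iP_y)=\bigoplus_j(H^iF^jP_y)(x)=(H^iP_y)(x).
\]
So $\cT\simeq\proj\cH$, and $\cC(\cT,\Sigma^i\cT)=0$ for $0<i<n$. The objects in \eqref{eq:fund} lie in $\cT*\dots*\Sigma^{n-1}\cT$, so $\cT$ is $n$-cluster tilting by Remark \ref{rmk:ct}.

Put $P_x^-=\bigoplus_{y\to x}P_y$ and $P_x^+=\bigoplus_{x\to y}P_y$. The simple module $S_x$ has resolutions
\[
0\to P_x^-\to P_x\to S_x\to0,\qquad0\to S_x\to\nu P_x\to\nu P_x^+\to0.
\]
Since $\nu\cong\Sigma^n$ in $\cC$, they give triangles
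\[
\Sigma^{-1}S_x\to P_x^-\to P_x\to S_x,\qquad P_x\to P_x^+\to\Sigma^{1-n}S_x\to\Sigma P_x.
\]
Taking $X_i=\Sigma^{-i}S_x$ for $0<i<n$, we obtain an angle
\[
P_x\to P_x^+\to0\to\dots\to0\to P_x^-\to P_x
\]
with $n-2$ zeros. Its contravariant defect is simple, and its relation is as stated.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $(\cC,\cT)$ and $(\cC',\cT')$ be constructed from $\cQ$ and $\cQ'$. In both cases every $d_M$ equals $1$. In both cases $P_{-1}$ receives a non-zero morphism from every $P_x$, so local boundedness fails.

Consider $\cT$. Define $f(x)=1$ for $x\in\ZZ$, and $f(\omega)=(-1)^{n+1}$. The coefficient of $[P_y]$ in $\sum_xf(x)\rho_x$ is
\[
\big(1-(-1)^n\big)f(y)-\sum_{y\to x}f(x)+(-1)^n\sum_{x\to y}f(x).
\]
For odd $n$ this is zero, because every vertex of \eqref{eq:quiver} has two neighbours. For even $n$ it is $\mp(f(\omega)+1)=0$ when $y$ is $0$ or $-1$, and it is $1-1=0$ otherwise. So $\sum_xf(x)\rho_x=0$.

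For $C\in\cC$, the module $\cC(-,C)|_\cT$ has a finite projective resolution. Hence $h_C$ is an integer combination of the functions $x\mapsto\dim_k\cQ(x,y)$. Each of these is constant outside a finite set, so $h_C-cf$ has finite support for some $c\in\ZZ$. By Theorem A(2),
\[
\vartheta(h_C)=\sum_x\big(h_C(P_x)-cf(x)\big)\rho_x,
\]
which is a finite sum. So the Auslander--Reiten angles generate the relations.

Now consider $\cT'$, and let $\chi$ be an additive function. It vanishes on $\rho_0,\rho_1,\dots$. For odd $n$, this gives $\chi(P_x)=(x+1)\chi(P_0)$ for all $x\geq0$. For even $n$, it gives $\chi(P_x)=0$ for all odd $x>0$. But $h_{P_{-1}}$ is the constant function $1$, so it is not almost additive. By Theorem B, the Auslander--Reiten angles do not generate the relations.
\end{proof}

\section{A periodic $(n+2)$-angulated category for even $n$}\label{sec:even}

Let $n=2m\geq2$. The example for Theorem E(2) is modelled on the linearly oriented Nakayama algebras of global dimension $n$ which have an $n$-cluster tilting module, see \cite{V}. We make their Loewy length infinite and then pass to $n$-periodic complexes.

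Order the group $\ZZ^2$ lexicographically, and put $\ell=(1,0)$ and $e=(0,1)$. Let $\cN$ be the $k$-category with set of objects $\ZZ^2$ and
\[
\cN(x,y)=\begin{cases}k&\text{if }x\leq y<x+\ell,\\0&\text{otherwise.}\end{cases}
\]
Composition is multiplication in $k$ whenever the three spaces involved are non-zero. For $a<b<a+\ell$, consider the complex
\begin{equation}\label{eq:per}
\cdots\to a-\ell\to b-\ell\to a\to b\to a+\ell\to b+\ell\to\cdots.
\end{equation}
Each functor $\cN(z,-)$ or $\cN(-,z)$ is non-zero on exactly two consecutive terms, and it sends the morphism between them to an isomorphism. So these functors send \eqref{eq:per} to exact sequences.

Consider the intervals $V=[0,m\ell]$ and $\Delta=[0,(m+1)\ell)$ in $\ZZ^2$. Let $\Lambda\subseteq\cN$ be the full subcategory on $V$, and put
\[
\cH=\mmod\Lambda,\qquad U_x=\cN(-,x)|_\Lambda.
\]
The module $U_x$ has support $(x-\ell,x]\cap V$, and is non-zero exactly when $x\in\Delta$. The non-zero $U_x$ are pairwise non-isomorphic and have endomorphism ring $k$. Those with $x\in V$ are the indecomposable projectives. Composition in $\cN$ gives
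\begin{equation}\label{eq:inj}
U_{y+\ell-e}\cong D\Lambda(y,-)\qquad\text{for }y\in V.
\end{equation}
So $U_x$ is injective for all $x\in\Delta$ with $x\geq\ell-e$.

Applying $x\mapsto U_x$ to \eqref{eq:per} gives an exact sequence $E(a,b)$. It has exactly $n+2$ non-zero terms, because each coset of $\ZZ\ell$ meets $\Delta$ in $m+1$ points. Put $\cM=\add\{U_x\mid x\in\Delta\}$.

\begin{lemma}\label{lem:H}
The category $\cH$ is abelian of global dimension at most $n$, and it contains $\cM$. We have $\Ext^i(\cM,\cM)=0$ for $0<i<n$. Every $W\in\cH$ admits an exact sequence
\[
0\to W\to M^0\to\dots\to M^{n-1}\to0\qquad\text{with }M^i\in\cM.
\]
\end{lemma}

\begin{proof}
Every finite full subcategory of $\Lambda$ defines a Nakayama algebra, whose modules are direct sums of uniserial modules. So every morphism between finitely generated projective $\Lambda$-modules is a direct sum of identities, zero morphisms, and standard morphisms $U_a\to U_b$ with $a,b\in V$ and $a<b<a+\ell$.

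For such $a$ and $b$, the non-zero terms of $E(a,b)$ up to and including $U_b$ are projective. There are at least two of them, and at most $n+1$ because $U_{a+\ell}\neq0$. It follows that $U_a\to U_b$ has finitely generated kernel, so $\cH$ is abelian. It also follows that the cokernel has projective dimension at most $n$, and has a coresolution by the remaining terms, of which there are at most $n$.

If $x\in\Delta\setminus V$, then $E(m\ell,x)$ is a projective resolution of $U_x$ of length $n$. In particular, $U_x\in\cH$. The groups $\Ext^i(U_x,U_y)$ are computed by applying $\cN(-,y)$ to $n+1$ consecutive terms of a complex \eqref{eq:per}. So they vanish for $0<i<n$.
\end{proof}

Let $\cC$ be the homotopy category of $n$-periodic complexes over $\proj\cH$, with $n$-periodic morphisms and homotopies. It is the stable category of a $\Hom$-finite, Krull--Schmidt Frobenius category, and $\Sigma^n=\mathrm{id}$.

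For $W\in\cH$ with a finite projective resolution $P_W$, put $\ol W=\bigoplus_{j\in\ZZ}\Sigma^{jn}P_W\in\cC$. This construction sends short exact sequences to triangles. If $\mathcal K$ denotes the homotopy category of all complexes over $\cH$, then
\[
\cC(\ol W,Y)\cong\mathcal K(P_W,Y),\qquad\cC(Y,\ol W)\cong\mathcal K(Y,P_W)
\]
for $Y\in\cC$. In particular,
\begin{equation}\label{eq:hom}
\cC(\ol W,\Sigma^i\ol{W'})\cong\bigoplus_{j\in\ZZ}\Ext^{i+jn}(W,W').
\end{equation}
The objects $\ol U_x$ with $x\in\Delta$ therefore have local endomorphism rings. They are pairwise non-isomorphic, since $H^0(\ol U_x)=U_x$. Put $\cS=\add\{\ol U_x\mid x\in\Delta\}$.

\begin{lemma}\label{lem:Sct}
The subcategory $\cS$ is $n$-cluster tilting in $\cC$.
\end{lemma}

\begin{proof}
By \eqref{eq:hom} and Lemma \ref{lem:H}, we have $\cC(\cS,\Sigma^i\cS)=0$ for $0<i<n$. In view of Remark \ref{rmk:ct}, it remains to show that every $Y\in\cC$ belongs to $\mathcal X=\cS*\Sigma\cS*\dots*\Sigma^{n-1}\cS$.

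First suppose that $Z\in\cC$ has cohomology only in degrees divisible by $n$, and put $W=H^0(Z)$. We claim that $Z\cong\ol W$. Choose $P_W$ of length at most $n$. Since $Z$ is exact in degrees $-1,\dots,1-n$, the identity of $W$ lifts to a chain map $P_W\to Z$. The corresponding morphism $\ol W\to Z$ is a quasi-isomorphism. Its cone is an acyclic periodic complex of projectives. The cycles of the cone are projective because $\cH$ has finite global dimension, so the cone is zero in $\cC$. This proves the claim.

Now put $Y_0=Y$. For $0\leq j\leq n-2$, choose an epimorphism $P_j\to H^{-j}(Y_j)$ with $P_j$ projective, and let $Y_{j+1}$ be the cone of the corresponding morphism $\Sigma^j\ol P_j\to Y_j$. The long exact cohomology sequence shows inductively that $H^{-i}(Y_{j+1})=0$ for $0\leq i\leq j$. By the claim, $Y_{n-1}\cong\Sigma^{n-1}\ol W$ for some $W\in\cH$.

The coresolution in Lemma \ref{lem:H} gives $\ol W\in\Sigma^{1-n}\cS*\dots*\Sigma^{-1}\cS*\cS$, so $Y_{n-1}\in\mathcal X$. Hence
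\[
Y\in\cS*\Sigma\cS*\dots*\Sigma^{n-2}\cS*\mathcal X.
\]
For $0\leq j\leq i\leq n-2$, every triangle defining an object of $\Sigma^i\cS*\Sigma^j\cS$ splits, since $0<i+1-j<n$. So $\Sigma^i\cS*\mathcal X\subseteq\mathcal X$ for $0\leq i\leq n-2$, and $Y\in\mathcal X$.
\end{proof}

\begin{lemma}\label{lem:Serre}
The category $\cC$ has a Serre functor.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.11]{IY}, it suffices to show that $D\cC(X,-)$ and $D\cC(-,X)$ are finitely presented for all $X$. Finitely presented functors on $\cC$ are closed under kernels, cokernels and extensions. So each condition may be checked on a set of objects which generates $\cC$ as a triangulated category.

Let $y\in V$ and $I=U_{y+\ell-e}$. The cone of $P_I\to I$ is bounded and acyclic, so there are no non-zero morphisms in $\mathcal K$ from a complex of projectives to any of its shifts. Using \eqref{eq:inj}, we obtain natural isomorphisms
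\[
\cC(Y,\ol I)\cong\mathcal K(Y,I)\cong D\big((H^0Y)(y)\big)\cong D\cC(\ol U_y,Y).
\]
Thus $D\cC(\ol U_y,-)$ and $D\cC(-,\ol I)$ are representable.

By Lemma \ref{lem:Sct}, $\cS$ generates $\cC$. Each $U_x$ has a finite projective resolution. It also has a finite coresolution by the modules \eqref{eq:inj}: for $0\leq x<\ell-e$, use $E(x,\ell-e)$. So the objects $\ol U_y$ generate $\cC$, and so do the objects $\ol I$.
\end{proof}

\begin{proof}[Proof of Theorem E(2)]
By Lemma \ref{lem:Sct} and \cite[Theorem 1]{GKO}, $\cS$ is $(n+2)$-angulated, and its $(n+2)$-angles are the angles of Section \ref{sec:setup}. In particular, $K_0(\cS)\cong K_0(\cC)$ by Proposition \ref{prop:ker}. The Serre functor $\mathbb S=\Sn$ of $\cC$ preserves $\cS$. The category $\cS$ is not locally finite, because $\cC(\ol U_z,\ol U_\ell)\neq0$ for all $z$ in the infinite interval $(0,\ell]$.

For $i\in\ZZ$, let $N_i\in\Ksp(\cS)$ be the sum of the $[\ol U_z]$ over the $m+1$ points $z\in\Delta$ with second coordinate $i$. We claim that $N_i-N_{i-1}$ is, up to sign, an Auslander--Reiten relation.

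Let $x$ be the point of $[\ell,2\ell)$ with second coordinate $i$. The exact sequence $E(x-e,x)$ gives an angle in $\cS$ with relation $\pm(N_i-N_{i-1})$. Rotate it to an angle $\delta$ whose last morphism is $\ol U_{x-e}\to\ol U_x$. Since $n$ is even and $\Sigma^n=\mathrm{id}$, this changes the relation at most by a sign. Both $U_{x-e}$ and $U_x$ are injective, so \eqref{eq:hom} gives
\[
\delta^*(\ol U_z)=\Coker\big(\Hom(U_z,U_{x-e})\to\Hom(U_z,U_x)\big)
\]
for $z\in\Delta$. Put $y=x-\ell+e$. Then $y$ and $y-e$ lie in $V$, and by \eqref{eq:inj} this cokernel is dual to the kernel of $\cN(y,z)\to\cN(y-e,z)$. That kernel is $k$ if $z=x$, and is zero otherwise. So $\delta^*$ is simple, which proves the claim.

Let $G$ be the quotient of $\Ksp(\cS)$ by the Auslander--Reiten relations. By the claim, $N_i=N_0$ in $G$ for all $i$. All points occurring in $N_0$ belong to $V$. For $i\neq0$, exactly one point occurring in $N_i$ lies outside $V$: it is $(m,i)$ if $i>0$, and $(m+1,i)$ if $i<0$. Every point of $\Delta\setminus V$ arises in this way. Hence $G$ is generated by the $[\ol U_z]$ with $z\in V$.

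Finally, as $n$ is even, the Euler characteristic $Y\mapsto\sum_{i=0}^{n-1}(-1)^i[Y^i]$ vanishes on contractible periodic complexes and is additive on degreewise split exact sequences. It therefore defines a homomorphism $K_0(\cC)\to\Ksp(\proj\cH)$. This sends the $[\ol U_z]$ with $z\in V$ to a basis. So the surjection $G\to K_0(\cC)\cong K_0(\cS)$ is injective, and the Auslander--Reiten angles generate the relations.
\end{proof}

\end{document}
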